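\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\ip}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
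\title{An exact form of the $p$-adic formal Manin--Mumford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed formal subscheme of a commutative formal Lie group over a complete discretely valued subring of $\calO_{\IC_p}$. We give an exact formula for the $p$-adic distance from torsion points to $X$. The torsion splits into finitely many cells, and on each cell the logarithm of the distance is a linear combination of powers of the orders of the point in finitely many quotients, with exponents given by Newton slopes. This sharpens Serban's formal Manin--Mumford theorem, removes its $p$-divisibility hypothesis, and extends results of Monsky on formal tori. We deduce an Iwasawa-type formula for sums over the $p^n$-torsion. We also show that the Manin--Mumford and Tate--Voloch statements together persist for equations with coefficients in a closed subfield $L\subset\IC_p$ exactly when $L$ is not perfectoid.
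\end{abstract}

\maketitle

\section{Introduction}
By Raynaud's proof of the Manin--Mumford Conjecture \cite{Ray83}, the torsion points on a subvariety of an abelian variety in characteristic zero are accounted for by finitely many translates of abelian subvarieties. Tate and Voloch \cite{TV96} predicted that over a $p$-adic field the remaining torsion points stay away from the subvariety, and Scanlon \cite{Sca99} proved this over $\overline{\IQ}_p$. This article is about the analogous questions for power series on formal groups.

Let $K\subset\IC_p$ be a complete discretely valued field with valuation ring $R$. Let $\calF=\Spf R[[Y]]$ be a commutative formal Lie group, where $Y$ is a tuple of variables, and let $\calF[p^\infty]$ be its group of torsion points in the open unit ball over $\IC_p$. Normalize the valuation by $v(p)=1$. For a closed formal subscheme $X\hookrightarrow\calF$ with ideal $I$, put
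$$\delta_X(\zeta)=\inf_{f\in I}v(f(\zeta)),\qquad d(\zeta,X)=p^{-\delta_X(\zeta)},\qquad X(\varepsilon)=\{\zeta\in\calF[p^\infty]: d(\zeta,X)\le\varepsilon\}.$$
For $p$-divisible $\calF$, Serban \cite[Theorem 1.1]{Ser21a} proved that either $X(\varepsilon)$ is finite for some $\varepsilon>0$, or $X$ contains a torsion translate of a positive-dimensional formal subgroup. He asked whether finitely many translates exhaust $X(\varepsilon)$ for small $\varepsilon$ \cite[Question 3.1]{Ser21a}, as he had shown for formal tori and products of Lubin--Tate groups \cite{Ser18}. Berger \cite{Ber20} proved a related rigidity theorem in dimension one, and the dichotomy was extended to division points in \cite{Ser21b}.

These statements are qualitative. For formal tori much finer information is available. Monsky \cite{Mon81} analysed the function $\zeta\mapsto v(f(\zeta))$ itself, and showed that its sum over the $p^n$-torsion, zeros omitted, is eventually a polynomial in $n$ and $p^n$. Sums of this kind govern class numbers in $\IZ_p^d$-extensions \cite{CM81,Wan19}. Our main result describes the function $\delta_X$ for every $\calF$.

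We need some terminology. A \emph{special subgroup} is a divisible subgroup $H\subset\calF[p^\infty]$ stable under an open subgroup of the inertia group of $K$. Its corank is denoted $\hgt H$, its cosets in $\calF[p^\infty]$ are called \emph{special cosets}, and $\ord_H(\zeta)$ is the order of $\zeta$ modulo $H$. After extending $R$, such an $H$ is the torsion of a $p$-divisible formal group $\Gamma_H$ mapping to $\calF$ (Lemma \ref{lem:tate}). If $H\subset H'$, the special fibre of $\Gamma_H$ is an isogeny factor of that of $\Gamma_{H'}$. The \emph{slopes of $H'/H$} are the Newton slopes $\lambda$ (dimension over height) of the complementary factor. They satisfy
\begin{equation}\label{eq:slopes}
1\le 1/\lambda\le \hgt H'-\hgt H.
\end{equation}

Call $P\subset\IZ^r$ \emph{elementary} if it is defined by finitely many congruences $n_i\equiv c\bmod b$ and inequalities $an_i\le bn_j+c$, with $a,b,c\in\IZ$ and $a,b\ge0$. Suppose given an elementary set $P$, a chain $0=H_0\subsetneq\dots\subsetneq H_r$ of special subgroups, a torsion point $\xi$, and points $a_j\in H_j$ of order $p^{N_j}>1$ modulo $H_{j-1}$. Define $n_j=n_j(\zeta)$ by $p^{n_j}=\ord_{H_{j-1}}(\zeta)$. The associated \emph{cell} is
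$$\{\zeta\in\xi+H_r:\ (n_1,\dots,n_r)\in P,\ \ n_j\ge N_j\text{ and }p^{n_j-N_j}\zeta\equiv a_j\bmod H_{j-1}\text{ for all }j\}.$$
Single points are cells, with $r=0$.

\begin{theorem}\label{thm:main}
Let $\calF$ be a commutative formal Lie group over $R$, not necessarily $p$-divisible, and let $X\hookrightarrow\calF$ be a closed formal subscheme. Then $\calF[p^\infty]$ is a finite disjoint union of cells, on each of which
\begin{equation}\label{eq:main}
\delta_X(\zeta)=\mu+\sum_{j=1}^r\sum_\lambda c_{j,\lambda}\,p^{-n_j(\zeta)/\lambda}.
\end{equation}
Here $\mu\in[0,\infty]$ is the infimum of $\delta_X$ on $\xi+H_r$, the inner sum runs over the slopes of $H_j/H_{j-1}$, and the real numbers $c_{j,\lambda}\ge0$ depend only on $X$ and the cell.
\end{theorem}

For $\widehat{\IG}_m$ this is the usual consequence of Weierstrass preparation: $v(f(\zeta))=\mu+cp^{-n}$ for $\zeta$ of large order $p^n$. In general the theorem gives a Manin--Mumford statement for every radius $\varepsilon$, with a rate of decay.

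\begin{corollary}\label{cor:mm}
Let $\calF$ and $X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item For every $\varepsilon\ge0$, the set $X(\varepsilon)$ is a finite union of special cosets.
\item For small $\varepsilon>0$ we have $X(\varepsilon)=X(0)$.
\item Suppose that $\calF\neq0$ is $p$-divisible, and let $\mu=\inf\delta_X$. There are a constant $C$ and a finite set $\calH$ of proper special subgroups such that every torsion point $\zeta\notin X$ satisfies
$$0\le\delta_X(\zeta)-\mu\le C\max_{H\in\calH}\ord_H(\zeta)^{-1}.$$
\end{enumerate}
\end{corollary}

The case of small $\varepsilon$ already contains Serban's theorem and the statement in his question; see Remark \ref{rem:question}. We also obtain the analogue of \cite[Theorem 5.6]{Mon81}.

\begin{corollary}\label{cor:sum}
There is an integer $M\ge1$ such that for all large $n$
$$\sum_{\zeta\in\calF[p^n],\ \zeta\notin X}\delta_X(\zeta)=A(p^{n/M})+nB(p^{n/M}),$$
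where $A$ and $B$ are real polynomials that depend on $n$ only through its class modulo $M$.
\end{corollary}

In contrast with the case of tori, fractional exponents do occur (Remark \ref{rem:frac}).

Finally, we determine how far the coefficients of $X$ may be enlarged. The definition of $X(\varepsilon)$ makes sense for any ideal $I\subset\calO_{\IC_p}[[Y]]$.

\begin{theorem}\label{thm:fields}
Let $L\subset\IC_p$ be a closed subfield containing $K$.
\begin{enumerate}
\item Suppose that $L$ is not perfectoid. For every commutative formal Lie group $\calF$ over $R$ and every ideal $I\subset\calO_L[[Y]]$, the set $X(0)$ is a finite union of special cosets, and $X(\varepsilon)=X(0)$ for small $\varepsilon>0$.
\item Suppose that $L$ is perfectoid. There is a nonzero one-variable series $f\in\calO_L[[Y]]$ whose zero locus $X\subset\widehat{\IG}_m$ has $X(\varepsilon)$ infinite for every $\varepsilon>0$. Thus both alternatives of Serban's theorem fail for $X$.
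\end{enumerate}
\end{theorem}

\section{The distance formula for formal groups}\label{sec:formal}
Sums and multiples of points refer to the group law. The valuation of a tuple is the minimum of the valuations of its entries. We write $\pi$ for a uniformizer of $R$, $k$ for the residue field, and $\Gal(K)$ for the absolute Galois group.

The strategy is as follows. A valuation smaller than $v(\pi)$ can be computed in characteristic $p$. There, up to isogeny, division by $p$ is a negative power of Frobenius on each slope component. The coordinates of a torsion point of large order therefore fall into blocks of very different sizes. We show that each rescaled block is close to a point satisfying no analytic relation over $k$, so that one term of the power series dominates all the others. A compactness argument then produces finitely many cells.

Several ingredients are borrowed. The interplay of Galois action and stabilizers is that of Boxall \cite{Box95} and Serban. The principle that widely separated powers of Frobenius behave like independent variables comes from Chai's rigidity theorem \cite{Cha08}. The use of compactness of the Tate module goes back, for tori, to Monsky.

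\subsection{Special subgroups}

\begin{lemma}\label{lem:finite}
The group $\calF[p^\infty]$ consists of points algebraic over $K$. It is the direct sum of a finite group and a special subgroup $\calD\cong(\IQ_p/\IZ_p)^h$.
\end{lemma}
\begin{proof}
The map $[p^n]$ multiplies invariant differentials by $p^n$, so its Jacobian matrix is invertible over $R[[Y]][1/p]$. The maximal ideals of this Noetherian ring come from the $\overline K$-points of the open ball. By the Jacobian criterion, its quotient by the components of $[p^n]$ is a finite product of finite extensions of $K$. Hence $\calF[p^n]$ is finite and algebraic. A $p$-primary abelian group with finite $p$-torsion has the stated structure, and its maximal divisible subgroup is Galois-stable.
\end{proof}

Divisible subgroups of $\calD$ correspond bijectively to subspaces of its rational Tate module. Since special subspaces are closed under intersection, every divisible subgroup lies in a smallest special one.

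The next lemma is \cite[Proposition 12]{Tat67}. We recall the proof to show that $\calF$ need not be $p$-divisible.

\begin{lemma}\label{lem:tate}
Let $H$ be a $\Gal(K)$-stable special subgroup. There are a $p$-divisible formal group $\Gamma_H$ over $R$ and a homomorphism $\varphi:\Gamma_H\to\calF$ mapping $\Gamma_H[p^\infty]$ isomorphically onto $H$. The kernels of $\varphi$ on the group schemes $\Gamma_H[p^n]$ are killed by a fixed power of $p$.
\end{lemma}
\begin{proof}
The schematic closure $E_n$ of $H[p^n]$ in $\calF$ is a connected finite flat group scheme. Multiplication by $p$ gives maps $E_{i+2}/E_{i+1}\to E_{i+1}/E_i$ that are isomorphisms over $K$. The affine algebras of these quotients form an increasing sequence of orders in a finite \'etale $K$-algebra, so they are constant from some index $i_0$ on. Hence the $E_{i_0+n}/E_{i_0}$ form a connected $p$-divisible group, that is, a $p$-divisible formal group \cite[Proposition 1]{Tat67}. Multiplication by $p^{i_0}$ gives compatible maps $E_{i_0+n}/E_{i_0}\to E_n$, which define $\varphi$. They are isomorphisms over $K$, and their composites with the natural maps $E_n\to E_{i_0+n}/E_{i_0}$ equal $p^{i_0}$.
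\end{proof}

The group $\Gamma_H$ is determined by its generic fibre \cite[Theorem 4]{Tat67}. For $H\subset H'$, the lemma applied inside $\Gamma_{H'}$ gives a map $\Gamma_H\to\Gamma_{H'}$ with finite kernel on special fibres. This justifies the definition of slopes in the introduction.

\begin{lemma}\label{lem:dense}
Let $\Gamma=\Spf R[[Y]]$ be a $p$-divisible formal group, and let $g\in R[[Y]]$ have reduction $\bar g\neq0$. Then $\inf_{\zeta\in\Gamma[p^\infty]}v(g(\zeta))=0$.
\end{lemma}
\begin{proof}
Let $h$ be the height of $\Gamma$, and $o$ the order of vanishing of $\bar g$ at the origin. The norm $g_n\in R[[Y]]$ of $g$ along the finite flat map $[p^n]$ satisfies
$$g_n([p^n]Y)=\prod_{\zeta\in\Gamma[p^n]}g(Y+\zeta).$$
Thus $\bar g_n\circ[p^n]=\bar g^{\,p^{nh}}$. Modulo $\pi$, the map $[p^n]$ factors through the $n$-th power of Frobenius. Therefore $g_n$ has a unit coefficient in degree at most $op^{n(h-1)}$. By the maximum principle there is a point $x'$ with
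$$v(x')\ge n+2,\qquad v(g_n(x'))\le(n+2)\,o\,p^{n(h-1)}.$$
By Hensel's lemma, $[p]$ maps the ball $\{v\ge c\}$ onto $\{v\ge c+1\}$ for $c\ge2$. So $x'=[p^n]x$ with $v(x)\ge2$, and some $\zeta\in\Gamma[p^n]$ has $v(g(x+\zeta))\le(n+2)op^{-n}$. Since $g(x+\zeta)\equiv g(\zeta)\bmod p^2$, the result follows on letting $n\to\infty$.
\end{proof}

\subsection{Passage to characteristic $p$}
In this subsection we assume $k=\overline{\IF}_p$. Let $\IC_p^\flat$ be the tilt of $\IC_p$ \cite[\S3]{Sch12}, with valuation $v$, valuation ring $\calO^\flat$ and maximal ideal $\im^\flat$. It is complete and algebraically closed, contains $k$, and has residue field $k$. The group $\Gal(K)$ acts on it by $k$-linear isometries. If $v(\varpi)=v(\pi)$, there is an equivariant isomorphism of $k$-algebras $\calO^\flat/\varpi\cong\calO_{\IC_p}/\pi$ that preserves the valuations of nonzero elements.

No nonzero $y\in\im^\flat$ is fixed by an open subgroup of $\Gal(K)$. Otherwise, by the Ax--Sen--Tate theorem, the untilts of all the $y^{1/p^n}$ would lie in a single discretely valued field.

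We use the Dieudonn\'e--Manin classification \cite[Chapter IV]{Dem72} in the following form. The category of $p$-divisible formal groups over $k$ up to isogeny is semisimple. Its simple objects $\calG_\lambda$ are indexed by the fractions $\lambda=a/b\in(0,1]$ in lowest terms. The group $\calG_\lambda$ has dimension $a$ and height $b$, which gives \eqref{eq:slopes}. It has a group law over $\IF_p$ for which
$$[p^a](Y)=Y^{p^b}.$$
Here and below, powers of tuples are taken coordinatewise.

For a $p$-divisible formal group $\Phi$ over $k$, put $\Phi^\flat=\Phi(\im^\flat)$. An isogeny divides a power of Frobenius, so it induces a homeomorphism on these points. In particular $\Phi^\flat$ is a topological $\IQ_p$-vector space.

Let $\Gamma$ be a $p$-divisible formal group over $R$. Let $V$ be the space of sequences $t=(t^{(0)},t^{(1)},\dots)$ of torsion points with $pt^{(i+1)}=t^{(i)}$, and let $T=\{t:t^{(0)}=0\}$. Then $V/T=\Gamma[p^\infty]$. Following Fontaine (see \cite[\S3.1]{SW13}), lift $t^{(i)}\bmod\pi$ to a point $\hat t_i\in\Gamma_k^\flat$ and put
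$$\iota(t)=\lim_{i\to\infty}[p^i]\hat t_i\in\Gamma_k^\flat.$$
Since $v([p]y)\ge p\,v(y)$ on $\Gamma_k^\flat$, the limit exists and does not depend on the lifts. The map $\iota$ is continuous, $\IQ_p$-linear, equivariant and functorial in $\Gamma$, and $\iota(t)$ reduces to $t^{(0)}\bmod\pi$. Hence for $g\in R[[Y]]$,
\begin{equation}\label{eq:compare}
v(g(t^{(0)}))=v(\bar g(\iota(t)))\quad\text{if either side is less than }v(\pi).
\end{equation}
Together with Lemma \ref{lem:dense}, this shows that
\begin{equation}\label{eq:dense}
\text{no nonzero element of $k[[Y]]$ vanishes on $\iota(V)$.}
\end{equation}

Call a tuple $w$ with entries in $\im^\flat$ \emph{generic} if no nonzero power series over $k$ vanishes at $w$. For any $w$ and $D$, the space of polynomials over $k$ of degree less than $D$ has a basis $(e_\nu)$ such that the finite values among the $v(e_\nu(w))$ are pairwise distinct. Indeed, $\IC_p^\flat$ has residue field $k$, so at finite values the graded pieces of the filtration by $v(e(w))$ have dimension at most one. We call such a basis \emph{adapted} to $w$.

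\begin{prop}\label{prop:generic}
Let $\Phi$ be a $p$-divisible formal group over $k$, and let $y\in\Phi^\flat$. Suppose that
\begin{enumerate}
\item[(a)] the conjugates of $y$ under $\Gal(K)$ span a finite-dimensional $\IQ_p$-vector space;
\item[(b)] for every $\lambda$, no nonzero homomorphism $\Phi\to\calG_\lambda$ kills $y$.
\end{enumerate}
Then $y$ is generic.
\end{prop}
\begin{proof}
We use induction on $\dim\Phi$. We may assume $\Phi\ne0$, so that $y\ne0$. An isogeny gives a finite extension of coordinate rings, so the hypotheses and the conclusion are invariant under isogeny. Thus we may assume $\Phi=\prod\Phi_\lambda$, with $\Phi_\lambda$ a power of $\calG_\lambda$. Fix $a\ge1$ such that $[p^a](Y)=Y^{p^{a/\lambda}}$ on every $\Phi_\lambda$.

Let $\ip\subset k[[Y]]$ be the ideal of series vanishing at $y$. Let $S\subset\Phi$ be the stabilizer of $\Spf(k[[Y]]/\ip)$ under translation. It is a closed formal subgroup scheme, cut out by the series
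\begin{equation}\label{eq:stab}
(\ell\otimes1)f(Y+Z)\in k[[Z]],
\end{equation}
where $f\in\ip$ and $\ell$ is a continuous linear form on $k[[Y]]/\ip$. We first find a nonzero point of $S$.

Let $\lambda$ be the largest slope with $y_\lambda\neq0$. Let $W$ be the span of the conjugates of all the components $y_{\lambda'}$; it is finite-dimensional by (a). Every open subgroup of $\Gal(K)$ moves $y_\lambda$. So some $\sigma\in\Gal(K)$ acts on $W$ as $\exp(\nabla)$, with $\nabla$ close to zero and $w:=\nabla y_\lambda\ne0$. As $m\to\infty$,
$$p^{-am}(\sigma^{p^{am}}y-y)\longrightarrow\nabla y.$$
Put $q_m=p^{am/\lambda}$ and define $z_m$ by $\sigma^{p^{am}}y=y+z_m^{q_m}$. For $\lambda'<\lambda$, the $\lambda'$-component of $z_m$ is the $p^{am(1/\lambda'-1/\lambda)}$-th power of the $m$-th term of a convergent sequence, so it tends to zero. For $\lambda'>\lambda$ it is zero. Hence $z_m\to w$.

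Let $f\in\ip$ and $D\ge1$. With $(e_\nu)$ adapted to $w$, write
$$f(Y+Z)\equiv\sum_\nu a_\nu(Y)e_\nu(Z)\bmod (Z)^D.$$
Restrict to those $m$ for which the coefficients of the $e_\nu$ lie in $\IF_{q_m}$. Since $f$ vanishes at all conjugates of $y$, for large $m$ we get
$$v\Big(\sum_\nu a_\nu(y)\,e_\nu(z_m)^{q_m}\Big)\ge q_mDv(w).$$
Suppose that $a_\nu(y)\ne0$ for some $\nu$ with $v(e_\nu(w))<Dv(w)$, and take the one with $v(e_\nu(w))$ least. For large $m$ its term has valuation $v(a_\nu(y))+q_mv(e_\nu(w))$. This is less than the valuation of every other term, and less than $q_mDv(w)$, a contradiction. So $a_\nu\in\ip$ for all such $\nu$. It follows that the value of \eqref{eq:stab} at $w$ has valuation at least $Dv(w)$. As $D$ is arbitrary, $w$ is a point of $S$.

Thus $\dim S>0$. Since $k$ is perfect, $S'=S_{\mathrm{red}}$ is a smooth formal subgroup \cite[Chapter II]{Dem72}. It is $p$-divisible because $[p]$ has finite kernel on it. Choose an isogeny $\Psi:S'\times\Phi'\to\Phi$ extending the inclusion of $S'$, and write $y=\Psi(y'',y')$. Then $y'$ satisfies (a) and (b), so it is generic by induction. For $f\in\ip$ we have $f(\Psi(s,y'))=0$ for all $s\in S'^\flat$. Expand $f\circ\Psi$ in the coordinates of $S'$. All its coefficients vanish at $y'$, so they are zero. Hence $f=0$.
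\end{proof}

The next lemma computes valuations when the blocks of coordinates have very different sizes.

\begin{lemma}\label{lem:scales}
Let $w_1,\dots,w_s$ be tuples, each of them generic. Let $g$ be a nonzero finite tuple of power series over $k$ in corresponding blocks of variables $Y_1,\dots,Y_s$. There are an integer $M\ge1$ and neighbourhoods $\Omega_i$ of $w_i$ such that
$$v\big(g(z_1^{p^{m_1}},\dots,z_s^{p^{m_s}})\big)=\sum_{i=1}^sc_i\,p^{m_i}$$
for all $z_i\in\Omega_i$ and all $m_i\in\IZ$ with $m_{i+1}-m_i\ge M$. The constants $c_i\ge0$ are independent of the $z_i$, and depend on $m_1,\dots,m_s$ only through their classes modulo $M$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Choose $D_0$ with $g\not\equiv0\bmod(Y_s)^{D_0}$. The ideals $\{e\in k[[Y_s]]:v(e(w_s))\ge B\}$ decrease as $B$ grows, and their intersection is zero because $w_s$ is generic. By Chevalley's lemma on complete Noetherian local rings, one of them lies in $(Y_s)^{D_0}$. Fix such a $B$, and fix $D\ge D_0$ with $Dv(w_s)\ge B$.

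Let $(e_\nu)$ be a basis of the polynomials of degree less than $D$ adapted to $w_s$. Its coefficients lie in some $\IF_{p^{M_0}}$. Fix the class of $m_s$ modulo $M_0$, and let $e'_\nu$ be obtained by raising the coefficients of $e_\nu$ to the power $p^{m_s}$. Then $e_\nu'(z^{p^{m_s}})=e_\nu(z)^{p^{m_s}}$. Write
$$g\equiv\sum_\nu a_\nu(Y_1,\dots,Y_{s-1})\,e'_\nu(Y_s)\bmod(Y_s)^D.$$
If $v(e_\nu(w_s))\ge B$, then $e_\nu$ and $e'_\nu$ lie in $(Y_s)^{D_0}$. So there is a $\nu$ with $a_\nu\ne0$ and $c_s:=v(e_\nu(w_s))<B$. Take the one with $c_s$ least.

There is a constant $\gamma>0$ such that, for $z_s$ near $w_s$, all the other terms and the remainder have valuation at least $(c_s+\gamma)p^{m_s}$. By induction, applied to $a_\nu$, the chosen term has valuation $c_sp^{m_s}+\sum_{i<s}c_ip^{m_i}$. The last sum is less than $\gamma p^{m_s}$ once $m_s-m_{s-1}$ is large. Only finitely many tuples $a_\nu$ occur as the class of $m_s$ varies. We may therefore take for $M$ a large common multiple of $M_0$ and the integers supplied by the induction.
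\end{proof}

\subsection{Cells}
We return to a general $K$. An element $t=(t^{(N)})_N$ of the Tate module of a divisible group is \emph{primitive} if $t^{(N)}$ has order $p^N$ for all $N$.

A \emph{frame} is a sequence $\mathbf t=(t_1,\dots,t_r)$, with $r\geq0$, built as follows. Put $H_0=0$. Then $t_j$ is a primitive element of the Tate module of $\calD/H_{j-1}$, and $H_j$ is the smallest special subgroup containing $H_{j-1}$ and all the $t_j^{(N)}$. For a tuple $\mathbf N=(N_1,\dots,N_r)$ of positive integers, put
$$U(\mathbf t;\mathbf N)=\{\zeta\in\calF[p^\infty]:\ n_j\ge N_j\text{ and }p^{n_j-N_j}\zeta\equiv t_j^{(N_j)}\bmod H_{j-1}\text{ for all }j\}.$$
This set shrinks as the $N_j$ grow. Its points satisfy $n_{j+1}\le n_j-N_j$, since $t_j^{(N_j)}$ lies in $H_j/H_{j-1}$. Call a set \emph{decomposable} if it is a finite disjoint union of cells on each of which a formula \eqref{eq:main} holds.

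\begin{prop}\label{prop:local}
Let $\mathbf t$ be a frame and $\xi$ a torsion point. If all the $N_j$ are large enough, then $U(\mathbf t;\mathbf N)\cap(\xi+H_r)$ is decomposable.
\end{prop}
\begin{proof}
We may assume $r\ge1$. Replace $K$ by a finite extension of the completion of its maximal unramified extension, so that $k=\overline{\IF}_p$, the point $\xi$ is rational, and every $H_j$ is Galois-stable. This does not change the notion of special subgroup. Put $\Gamma=\Gamma_{H_r}$ and identify $H_r$ with $\Gamma[p^\infty]=V/T$. Let $V_j\subset V$ correspond to $H_j$, and lift each $t_j$ to $T\cap V_j$.

\emph{Step 1: reduction to $\Gamma$.} Pull $I$ back along $Y\mapsto\xi+\varphi(Y)$. If the result is zero, then $\delta_X=\infty$ on $\xi+H_r$ and we are done. Otherwise it is generated by $\pi^ug$ for some $u\ge0$ and some tuple $g$ with $\bar g\ne0$. By Lemma \ref{lem:dense} we have $\mu=uv(\pi)$, so
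$$\delta_X(\xi+\eta)=\mu+v(g(\eta))\qquad(\eta\in H_r).$$
Put $U_N=U(\mathbf t;(N,\dots,N))\cap H_r$. Suppose that $p^e\xi=0$ and that all $N_j\ge N+e$. If $\xi+\eta\in U(\mathbf t;\mathbf N)$, then $\eta\in U_N$, and $\eta$ has the same tuple $n=(n_1,\dots,n_r)$ as $\xi+\eta$.

Call an elementary set $P$ \emph{good} if there are $N$ and constants $c_{j,\lambda}\ge0$, indexed as in \eqref{eq:main}, such that
$$v(g(\eta))=\sum_{j,\lambda}c_{j,\lambda}p^{-n_j/\lambda}\quad\text{for all }\eta\in U_N\text{ with }n(\eta)\in P.$$
Boolean combinations of elementary sets are finite disjoint unions of elementary sets. So it suffices to show that, for some $N$, finitely many good sets cover $n(U_N)$.

\emph{Step 2: coordinates on the special fibre.} By semisimplicity there is an isogeny $\Psi:\Phi_1\times\dots\times\Phi_r\to\Gamma_k$ under which $\Phi_1\times\dots\times\Phi_j$ corresponds to the special fibre of $\Gamma_{H_j}$. We may take $\Phi_j=\prod_\lambda\Phi_{j,\lambda}$, where $\lambda$ runs over the slopes of $H_j/H_{j-1}$ and $\Phi_{j,\lambda}$ is a power of $\calG_\lambda$. Let $\calA$ be the set of these pairs $\alpha=(j,\lambda)$. Put $\kappa=\Psi^{-1}\circ\iota$, with components $\kappa_j$ and $\kappa_\alpha$. Then $\kappa_j$ vanishes on $V_{j-1}$.

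The point $y_j=\kappa_j(t_j)\in\Phi_j^\flat$ satisfies hypothesis (a) of Proposition \ref{prop:generic}, since it lies in $\kappa_j(V)$. It also satisfies (b). Indeed, suppose that $\psi:\Phi_j\to\calG_\lambda$ kills $y_j$. The kernel of $\psi\circ\kappa_j$ is Galois-stable and contains $V_{j-1}$ and $t_j$, so it contains $V_j$. By \eqref{eq:dense} for $\Gamma_{H_j}$, we get $\psi=0$.

Fix $a\ge1$ such that $[p^a](Y)=Y^{p^{a/\lambda}}$ on every $\Phi_{j,\lambda}$. Let $\eta\in U_N$ and lift it to $\tilde\eta\in V$. By the definition of $U_N$,
$$\tilde\eta\in p^{-n_j}(t_j+p^NT)+V_{j-1}\quad\text{for each }j.$$
Let $b_j\in[0,a)$ be the residue of $n_j$ modulo $a$. For $\alpha=(j,\lambda)$ we obtain
\begin{equation}\label{eq:coords}
\kappa_\alpha(\tilde\eta)=z_\alpha^{p^{m_\alpha}},\qquad m_\alpha=-\frac{n_j-b_j}{\lambda}\in\IZ,\qquad z_\alpha\in p^{-b_j}\big(y_\alpha+\kappa_\alpha(p^NT)\big),
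\end{equation}
where $y_\alpha$ is the $\lambda$-component of $y_j$. In particular $z_\alpha$ tends to $p^{-b_j}y_\alpha$ as $N\to\infty$, uniformly in $\eta$.

\emph{Step 3: separating the scales.} Suppose that no $n(U_N)$ is covered by finitely many good sets. There are at most countably many good sets. So there is a sequence $\eta_N\in U_N$ such that each good set contains $n(\eta_N)$ for only finitely many $N$.

Pass to a subsequence along which the $b_j$ are constant and each difference $m_\alpha-m_\beta$ is constant or tends to $\pm\infty$. Then $\calA$ splits into classes $\calA_1,\dots,\calA_s$ with the following properties. If $m_i$ denotes $m_\alpha$ for one chosen $\alpha\in\calA_i$, then
$$m_\beta=m_i+d_\beta\quad(\beta\in\calA_i),\qquad m_{i+1}-m_i\to\infty,\qquad m_s\to-\infty,$$
with constant integers $d_\beta$. Since $n_j-n_{j+1}\ge N$, \emph{distinct members of one class have distinct slopes}.

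Consider the points
$$w_i=\Big((p^{-b_j}y_\alpha)^{p^{d_\alpha}}\Big)_{\alpha=(j,\lambda)\in\calA_i}\in\prod_{\alpha\in\calA_i}\Phi_\alpha^\flat.$$
Frobenius is a self-isogeny of $\Phi_\alpha$, so $w_i$ satisfies (a). As the slopes in $\calA_i$ are distinct, a nonzero homomorphism from this product to $\calG_\lambda$ factors through a single $\Phi_{j,\lambda}$. It cannot kill $w_i$, because $y_j$ satisfies (b). By Proposition \ref{prop:generic}, each $w_i$ is generic.

Apply Lemma \ref{lem:scales} to $\bar g\circ\Psi$ and $w_1,\dots,w_s$, obtaining $M$. Pass to a subsequence along which the $n_j$ are constant modulo $aM$. This fixes the classes of the $m_i$ modulo $M$, and hence the constants $c_i$. Choose $M'$ with $p^{-M'}\sum c_i<v(\pi)$. Let $P$ be the set of $n\in\IZ^r$ with these residues modulo $aM$ such that
$$m_\beta=m_i+d_\beta\quad(\beta\in\calA_i),\qquad m_{i+1}-m_i\ge M,\qquad m_s\le-M'.$$
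This set is elementary. If $N$ is large, $\eta\in U_N$ and $n(\eta)\in P$, then \eqref{eq:coords} and Lemma \ref{lem:scales} give
$$v(\bar g(\iota(\tilde\eta)))=\sum_i c_ip^{m_i}<v(\pi).$$
By \eqref{eq:compare} this equals $v(g(\eta))$. On $P$, each $p^{m_i}$ is a constant multiple of some $p^{-n_j/\lambda}$, so $P$ is good. But $P$ contains $n(\eta_N)$ for infinitely many $N$, a contradiction.
\end{proof}

It remains to assemble these pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for every frame $\mathbf t$ there is $N(\mathbf t)\ge1$ such that $U(\mathbf t;\mathbf N)$ is decomposable whenever all $N_j\ge N(\mathbf t)$. The theorem is the case of the empty frame. We use descending induction on $\hgt H_r$.

Let $T'$ be the Tate module of $\calD/H_r$. Its primitive elements form a compact set, which is empty if $H_r=\calD$. For each primitive $t'$, the claim holds for the frame $(\mathbf t,t')$ by induction. The balls $t'+p^{N(\mathbf t,t')}T'$ cover the primitive elements, and any two are nested or disjoint. Choose a finite disjoint subcover, with centres $t'_i$ and exponents $N'_i=N(\mathbf t,t'_i)$.

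Let $B_i$ be the set of torsion points $\zeta$ such that $\ord_{H_r}(\zeta)=p^n$ with $n\ge N'_i$, and
$$p^{n-N_i'}\zeta\equiv (t_i')^{(N'_i)}\bmod H_r.$$
The $B_i$ are disjoint, and each is a union of cosets of $H_r$. Let $p^e$ kill $\calF[p^\infty]/\calD$, and let $N'\ge1$ bound the $N'_i$. If $\ord_{H_r}(\zeta)=p^n$ with $n\ge N'+e$, then $p^{n-N'}\zeta$ is a point of order $p^{N'}$ in $\calD/H_r$. It comes from a primitive element of $T'$, so $\zeta$ lies in some $B_i$. Hence the complement of $\bigcup B_i$ is a finite union of cosets $\xi+H_r$.

Now take all $N_j$ large. The intersections of $U(\mathbf t;\mathbf N)$ with these cosets are decomposable by Proposition \ref{prop:local}. Its intersection with $B_i$ is $U((\mathbf t,t'_i);(\mathbf N,N'_i))$, which is decomposable by induction. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mm}]
On each cell $\delta_X$ is either identically infinite or bounded, which gives (2).

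For (3), consider first a cell with $H_r=\calF[p^\infty]$. Since $n_j\ge n_r$ and $\lambda\le1$, formula \eqref{eq:main} gives
\begin{equation}\label{eq:bound}
\mu\le\delta_X(\zeta)\le\mu+C\ord_{H_{r-1}}(\zeta)^{-1}.
\end{equation}
On any other cell $H_r$ is proper and $\ord_{H_r}$ is constant, while $\delta_X$ is bounded unless the cell lies in $X$. This proves (3).

For (1), we show by induction on $\hgt H$ that $X(\varepsilon)$ meets every special coset $\xi+H$ in a finite union of special cosets. This suffices by Lemma \ref{lem:finite}, and it is clear for $H=0$. After extending $K$ and pulling back along $Y\mapsto\xi+\varphi(Y)$, we may assume that $\calF$ is $p$-divisible and that the coset is $\calF[p^\infty]$. If $p^{-\mu}\le\varepsilon$, then $X(\varepsilon)$ is everything. Otherwise \eqref{eq:bound} bounds $\ord_{H_{r-1}}$ on the part of $X(\varepsilon)$ in any cell with $H_r=\calF[p^\infty]$. So $X(\varepsilon)$ lies in finitely many cosets of proper special subgroups, and the induction applies.
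\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Fix a cell with $\mu<\infty$ and $r\ge1$. Put $h_j=\hgt H_j-\hgt H_{j-1}$ and $p^{n_{r+1}}=\ord_{H_r}(\xi)$. We may add to $P$ the conditions $n_{j+1}\le n_j-N_j$ for $1\le j\le r$, which hold on the cell. Then each $(n_j)\in P$ comes from exactly $\prod_jp^{h_j(n_j-N_j)}$ points of the cell. Indeed, given $\zeta$ modulo $H_j$, its admissible lifts modulo $H_{j-1}$ form a torsor under $(H_j/H_{j-1})[p^{n_j-N_j}]$, by divisibility.

Put $n_0=n$. By \eqref{eq:main}, the contribution of the cell is a linear combination of sums
$$\sum_{n_1,\dots,n_r}p^{\theta_0n_0+\theta_1n_1+\dots+\theta_rn_r},$$
where $(n_0,\dots,n_r)$ lies in an elementary set on which $0\le n_j\le n_0$. Here $\theta_0=0$, and $\theta_j=h_j$ for $j\ge1$, except that one exponent may be $h_j-1/\lambda$. That exponent is nonnegative by \eqref{eq:slopes}.

Sum over one variable $n_j$ at a time. The range of the other variables splits into finitely many elementary sets, on each of which the range of $n_j$ is empty or an arithmetic progression of fixed difference. We can arrange that its first and last terms each have the form $cn_i+c'$, with $c,c'\in\IQ$ and $c\ge0$. To do so, fix suitable residues of the other variables, and specify which upper and lower bounds for $n_j$ are the sharpest.

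If $\theta_j>0$, summing the geometric series leaves sums of the same shape in fewer variables, and no exponent has decreased. Leave the exceptional variable for last. It contributes either another geometric series or a factor affine in $n$. So on each of finitely many elementary subsets of $\IZ$, the total is a linear combination of terms $p^{\theta n}$ and $np^{\theta n}$ with $\theta\in\IQ_{\ge0}$. Take for $M$ a common multiple of the moduli and denominators involved.
\end{proof}

\section{Some Remarks}

\begin{remark}\label{rem:question}
To recover the formulation of \cite[Question 3.1]{Ser21a}, note that a special coset is not a finite union of smaller ones, as one sees by counting points of order at most $p^n$. Hence $X(0)$ contains only finitely many maximal special cosets $\xi+H$. They are permuted by $\Gal(K)$, so they are defined over a finite extension of $K$. The Zariski closure of $H$ is the union of the group schemes $E_n$ of Lemma \ref{lem:tate}. It is a closed formal subgroup scheme, possibly not smooth, whose translate by $\xi$ lies in $X$. It has positive dimension if $H\neq0$.
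\end{remark}

\begin{remark}\label{rem:frac}
Suppose that $\calF$ is $p$-divisible, with geometric special fibre isogenous to $\calG_\lambda$. Its only special subgroups are $0$ and $\calF[p^\infty]$. Let $f$ be a non-unit with $\bar f\neq0$. Theorem \ref{thm:main} gives an $N$ such that $v(f(\zeta))=cp^{-n/\lambda}$ for all $\zeta$ of large order $p^n$, where $c>0$ depends only on $p^{n-N}\zeta$ and $n\bmod N$. For $\lambda=2/3$ the sum in Corollary \ref{cor:sum} therefore has order of magnitude $p^{3n/2}$, and it is not a polynomial in $n$ and $p^n$.
\end{remark}

\begin{remark}
Corollary \ref{cor:mm} gives a bound that is uniform over all lifts of a given special fibre. Let $\calF$ be $p$-divisible, with $X_k\ne\calF_k$. Let $R'\supset R$ be a complete discretely valued subring of $\calO_{\IC_p}$ of absolute ramification index $e$, and let $X'\subset\calF_{R'}$ have the same special fibre as $X_{R'}$. Every torsion point $\zeta\in X'$ has $\delta_X(\zeta)\ge1/e$, while $\mu=0$. So $\zeta$ has order at most $Ce$ modulo one of finitely many proper special subgroups. Neither $C$ nor these subgroups depend on $R'$ or $X'$. Linear growth in $e$ is optimal: take for $X$ the origin of $\widehat{\IG}_m$, and for $X'$ a point of order $p^n$.
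\end{remark}

\begin{remark}
The ring over which $\calF$ is defined must be discretely valued for Theorem \ref{thm:main} to hold as stated. If $L$ is not discretely valued, choose $a_i\in\calO_L$ with $a_0=p$ and $v(a_i)$ strictly decreasing. There is a one-dimensional formal group law over $\calO_L$ for which $[p](Y)$ is the formal sum of the $a_iY^{p^i}$ \cite[Appendix A2.2]{Rav86}. The coefficient of $Y^{p^i}$ in $[p](Y)$ has smaller valuation than all earlier ones, so $[p]$ has infinitely many zeros. They do not form a finite union of special cosets. We leave open the case of a $p$-divisible $\calF$ defined only over a non-discrete, non-perfectoid field.
\end{remark}

\section{Manin--Mumford with non-discrete coefficients}
We now prove Theorem \ref{thm:fields}. By the Ax--Sen--Tate theorem, $L_0=L\cap\overline{\IQ}_p$ is dense in $L$.

\subsection{Non-perfectoid fields}
We use two known results. First, the following conditions are equivalent, and express that $L_0$ is not deeply ramified (see \cite[\S2]{CG96} and \cite[\S6.6]{GR03}):
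\begin{itemize}
\item $L$ is not perfectoid;
\item $L_0$ is fixed by some upper ramification subgroup of $\Gal(\IQ_p)$;
\item the differents of the finite subextensions of $L_0/\IQ_p$ have bounded valuation.
\end{itemize}
Second, in a totally ramified $p$-adic Lie extension of $K$, the upper ramification subgroups are open \cite{Sen72}.

\begin{proof}[Proof of Theorem \ref{thm:fields}(1)]
Adjoining $\IQ_p^{\mathrm{ur}}$ to $K$ and $L$ and completing, we may assume $k=\overline{\IF}_p$. Put $K_\infty=K(\calF[p^\infty])$, a $p$-adic Lie extension by Lemma \ref{lem:finite}. The group $\Gal(L)$ contains an upper ramification subgroup of $\Gal(K)$, so its image in $\Gal(K_\infty/K)$ is open. Replacing $K$ by the finite extension $K_\infty\cap L$, we may assume that $K_\infty$ and $L$ are linearly disjoint over $K$. The valuation of the different does not increase under base change. So there is a $c$ bounding it for all finite subextensions $K'/K$ of $KL_0$.

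Let $\ell:\calO_L\to R$ be $R$-linear, and apply it to power series coefficientwise. We claim that
$$v(\ell(f)(\zeta))\ge v(f(\zeta))-c$$
for $f\in\calO_L[[Y]]$ and $\zeta\in\calF[p^\infty]$. By continuity we may assume that $f$ is a polynomial over some $\calO_{K'}$. On $\calO_{K'}$ we have $\ell(x)=\Tr_{K'/K}(\beta x)$ with $\beta$ in the inverse different, so $v(\beta)\ge-c$. By linear disjointness,
$$\ell(f)(\zeta)=\Tr_{K'(\zeta)/K(\zeta)}(\beta f(\zeta)),$$
which proves the claim.

In the other direction, lift a $k$-basis of $\calO_L/\pi$ to elements $e_i\in\calO_L$. Then $\calO_L$ is the $\pi$-adic completion of $\bigoplus Re_i$. If $\ell_i$ are the coordinate forms, then $f(\zeta)=\sum_ie_i\,\ell_i(f)(\zeta)$.

Let $X'\hookrightarrow\calF$ be defined over $R$ by all the $\ell(f)$ with $f\in I$. We have shown that
$$d(\zeta,X)\le d(\zeta,X')\le p^c\,d(\zeta,X)$$
for every torsion point $\zeta$. Now apply Corollary \ref{cor:mm} to $X'$.
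\end{proof}

\subsection{Perfectoid fields}
If $L$ is perfectoid, the algebraic closure of its tilt $L^\flat$ is dense in $\IC_p^\flat$, and $\Gal(L^\flat)=\Gal(L)$ \cite[\S3]{Sch12}. We construct polynomials that are much smaller at a root of unity than at the origin, and multiply their powers together.

\begin{proof}[Proof of Theorem \ref{thm:fields}(2)]
Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\calO^\flat$ be a compatible system of primitive roots of unity. For $a\in\IZ_p^\times$ put $u_a=\epsilon^a-1$. These elements are permuted by $\Gal(L)$, and $v(u_a-u_b)=p^{v(a-b)}v(u_1)$.

Fix $m\ge2$. Let $P(Y)=\prod_a(Y-u_a)$, where $a$ runs over representatives of $(\IZ/p^m)^\times$. For a unit $b$ and $1\le j<m$, exactly $(p-1)p^{m-j-1}$ of the $a$ have $v(a-b)=j$. Hence
$$v(P(u_b))\ge(m-1)\,v(P(0))\quad\text{for all }b\in\IZ_p^\times.$$
This persists if we replace the coefficients of $P$ by nearby elements algebraic over $L^\flat$. The product of the conjugates of the new polynomial is then a polynomial $Q\in\calO_{L^\flat}[Y]$ with
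$$0<v(Q(0))<\infty,\qquad v(Q(u_1))\ge(m-1)\,v(Q(0)).$$
Take $p^n$-th roots of its coefficients, map them to $\calO_L/p$, and lift to $\calO_L$. For large $n$ this gives $Q_n\in\calO_L[Y]$ with
$$v(Q_n(0))=\eta:=p^{-n}v(Q(0)),\qquad v(Q_n(\zeta_{p^n}-1))\ge(m-1)\eta.$$

For each $i\ge1$ do this with $m=4^i+1$ and $n=n_i$. Choose the $n_i$ increasing, and so large that $\eta=\eta_i<4^{-i}$. Let $q_i$ be the power of $p$ with $2^{-i}/p<q_i\eta_i\le2^{-i}$, so that $q_i\ge1$ and $q_i\to\infty$. Put
$$f_i=\big(Q_{n_i}/Q_{n_i}(0)\big)^{q_i}.$$
Then $f_i(0)=1$, the coefficients of $f_i$ have valuation at least $-2^{-i}$, and
$$v(f_i(\zeta_{p^{n_i}}-1))\ge(4^i-1)2^{-i}/p.$$
On a disc $v(Y)\ge\rho>0$ we have $v(Q_{n_i}/Q_{n_i}(0)-1)\ge\rho-\eta_i$. Since $q_i\to\infty$ through powers of $p$, it follows that $f_i\to1$ uniformly on this disc. So $f=p\prod_if_i$ converges on the open unit disc. Because $\sum2^{-i}=1$, it lies in $\calO_L[[Y]]$ and satisfies $v(f(\zeta_{p^{n_i}}-1))\to\infty$. It is nonzero, since $f(0)=p$.
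\end{proof}

\end{document}
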